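\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Sharp well-posedness and scattering for gDNLS]{Sharp well-posedness and critical scattering for the generalized derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sobolev regularity required by the equation
\[
i\partial_tu+\partial_x^2u+i|u|^{2\sigma}\partial_xu=0,\qquad (t,x)\in\R\times\R,
\]
for every real $\sigma>1$. Put $s_\sigma=\max\{\frac1{2\sigma},\frac12-\frac1{2\sigma}\}$. For $s_\sigma\le s\le1$, the equation is locally well-posed in $H^s(\R)$ for data of any size, with a Lipschitz or H\"older continuous flow. For $0<s<s_\sigma$, the flow is not uniformly continuous near the origin, and below the scaling exponent there is norm inflation. Since $s_\sigma<\frac12$, this disproves a conjecture of Bai, Wu and Xue. When $\sigma\ge2$, we also prove global existence and scattering, without loss of derivatives, for data that are small in the scaling-critical Sobolev space. This identifies all pairs $\sigma>1$, $0<s\le1$ for which small data scatter in $H^s(\R)$.
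\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the generalized derivative nonlinear Schr\"odinger equation (gDNLS)
\begin{equation}\label{eq}
\left\{\begin{aligned}
&i\partial_tu+\partial_x^2u+i|u|^{2\sigma}\partial_xu=0,\qquad (t,x)\in\R\times\R,\\
&u(0,x)=\varphi(x),
\end{aligned}\right.
\end{equation}
where $u$ is complex valued and $\sigma>1$ is a real number. The cubic case $\sigma=1$ originates in the theory of Alfv\'en waves in a magnetized plasma \cite{MOMT}.

If $u$ solves the equation, then so does
\begin{equation}\label{scaling}
u_\lambda(t,x)=\lambda^{\frac1{2\sigma}}u(\lambda^2t,\lambda x),\qquad\lambda>0.
\end{equation}
This scaling preserves the norms of the datum in $L^{2\sigma}(\R)$ and in $\dot H^{s_c}(\R)$, where
\[
s_c=\frac12-\frac1{2\sigma}.
\]

For $\sigma=1$ the question of optimal regularity has been answered. Takaoka \cite{Ta} proved local well-posedness in $H^{1/2}(\R)$, and Biagioni and Linares \cite{BL} showed that uniform continuity fails at lower regularity. Using complete integrability, Bahouri and Perelman \cite{BP} proved that all $H^{1/2}$ solutions are global. Harrop-Griffiths, Killip, Ntekoume and Vi\c{s}an \cite{HKNV} then constructed a continuous global flow on $L^2(\R)$.

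For $\sigma>1$, Hayashi and Ozawa \cite{HO} proved local well-posedness in $H^1(\R)$ and $H^2(\R)$. The space $H^{1/2}(\R)$ was reached by Hao \cite{Hao} for $\sigma\ge\frac52$, and by Santos \cite{Sa} for $\sigma>1$ and small data. To our knowledge, no result for \eqref{eq} with $\sigma>1$ goes below $H^{1/2}(\R)$. For global existence in the energy space see \cite{FHI}, and for $\sigma<1$ see \cite{PT}.

Scattering was studied by Bai, Wu and Xue \cite{BWX}. They proved that if $\sigma\ge2$ and $\varphi$ is small in $H^s(\R)$, with $\frac12\le s\le1$, then the solution is global and scatters in $H^{s'}(\R)$ for $s'<s$. They also showed that small solitary waves prevent scattering when $\sigma<2$. Later work includes \cite{BS} on wave operators and \cite{Sh} on localized data.

More is known for some equations with polynomial nonlinearity. Hirayama \cite{Hi} proved small data scattering at critical regularity for the nonlinearity $\partial_x(\bar u^d)$, and Pornnopparath \cite{Po} treated general polynomials with one derivative for small data in $H^{1/2}(\R)$. The closest precedent for our work concerns the generalized Benjamin--Ono equation with nonlinearity $u^k\partial_xu$, $k$ an integer. Molinet and Ribaud \cite{MR} solved it for small data in $H^s(\R)$, with $s>\frac13$ if $k=3$ and $s>\frac12-\frac1k$ if $k\ge4$. After work of Burq and Planchon \cite{BuP}, Vento \cite{Ve} reached large data in these ranges, and the critical space when $k\ge4$.

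In \cite{BWX} it is conjectured that $s=\frac12$ is the optimal index for local well-posedness of \eqref{eq}, in the sense of uniform continuity of the flow. We show that the conjecture fails for every $\sigma>1$. The optimal index is
\[
s_\sigma=\max\Big\{\frac1{2\sigma},\,s_c\Big\}=
\begin{cases}\frac1{2\sigma},&1<\sigma\le2,\\[2pt] \frac12-\frac1{2\sigma},&\sigma\ge2.\end{cases}
\]
Note that $\frac14\le s_\sigma<\frac12$. The index $\frac1{2\sigma}$ has a simple origin. A wave packet of unit width, frequency $k$ and unit $H^s$ norm has amplitude $k^{-s}$, so the nonlinearity turns its phase at the rate $k^{1-2\sigma s}$.

This effect is visible on the solitary waves $u_{\omega,c}(t,x)=e^{i\omega t}\phi_{\omega,c}(x-ct)$, $c^2<4\omega$, which are given by (see \cite{BWX})
\begin{equation}\label{soliton}
\begin{gathered}
\phi_{\omega,c}(x)=\varrho(x)^{\frac1{2\sigma}}\exp\Big\{\frac{icx}2-\frac i{2\sigma+2}\int_{-\infty}^x\varrho\Big\},\\
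\varrho(x)=\frac{(\sigma+1)(4\omega-c^2)}{2\sqrt\omega\cosh(\sigma\sqrt{4\omega-c^2}\,x)-c}.
\end{gathered}
\end{equation}
We begin with the obstructions below $s_\sigma$.

\begin{thm}\label{thm1}
Let $\sigma>1$.
\begin{itemize}
\item[(1)] Let $\sigma<2$ and $s_c\le s<\frac1{2\sigma}$. For all $r,T>0$ there are solitary waves $u_n,u_n'$ with data in the ball $\{\|\varphi\|_{H^s}\le r\}$ such that
\[
\|u_n(0)-u_n'(0)\|_{H^s}\to0,\qquad\liminf_{n\to\infty}\|u_n(T)-u_n'(T)\|_{H^s}>0.
\]
\item[(2)] Let $0<s<s_c$. For every $\varepsilon>0$ there are $t_*\in(0,\varepsilon)$ and a solution $u\in C([0,t_*];H^2(\R))$, with $u(0)\in C_c^\infty(\R)$, such that
\[
\|u(0)\|_{H^s}\le\varepsilon,\qquad\|u(t_*)\|_{H^s}\ge\varepsilon^{-1}.
\]
\end{itemize}
\end{thm}

The positive results use the following working space. Let $0<T\le1$, and let $P_N$, $N=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections in $x$. With norms taken over $[0,T]\times\R$, put
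\begin{equation}\label{X}
\begin{gathered}
\|u\|_{X_N}=\|u\|_{L^\infty_tL^2_x}+N^{\frac12}\|u\|_{L^\infty_xL^2_t},\qquad
|u|_s=\Big(\sum_NN^{2s}\|P_Nu\|_{X_N}^2\Big)^{\frac12},\\
\|u\|_{X^s_T}=|u|_s+\|u\|_{L^{2\sigma}_xL^\infty_t}.
\end{gathered}
\end{equation}
The Banach space $X^s_T$ consists of the $u\in C([0,T];H^s(\R))$ for which this norm is finite and $P_{\le N}u\to u$ in $L^{2\sigma}_xL^\infty_t$.

We shall prove that if $u\in X^s_T$ and $s\ge s_\sigma$, then $|P_{\le N}u|^{2\sigma}\partial_xP_{\le N}u$ converges in the sense of distributions. The limit defines the nonlinear term in \eqref{eq}. For $s>\frac12$ it is the usual product.

\begin{thm}\label{thm2}
Let $\sigma>1$, $s_\sigma\le s\le1$ and $\varphi\in H^s(\R)$. There are $T,r>0$ such that every datum in the $H^s$ ball of radius $r$ around $\varphi$ generates a solution $u\in X^s_T$ of \eqref{eq}. The solution is unique in $X^s_T$.

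The flow map from this ball to $X^s_T$ is Lipschitz if $s<\frac12$ or $\sigma\ge\frac32$. In the remaining cases it is H\"older continuous of exponent $2\sigma-2$. If $s>s_c$, then $T$, $r$ and the continuity constant depend only on $\sigma$, $s$ and an upper bound for $\|\varphi\|_{H^s}$.
\end{thm}

\begin{thm}\label{thm3}
Let $\sigma\ge2$. There is $\delta_0>0$ such that every $\varphi\in\dot H^{s_c}(\R)$ with $\|\varphi\|_{\dot H^{s_c}}\le\delta_0$ generates a global solution $u\in C(\R;\dot H^{s_c}(\R))$ with
\[
\|u\|_{L^\infty_t\dot H^{s_c}_x}+\|u\|_{L^{2\sigma}_xL^\infty_t}\lesssim\|\varphi\|_{\dot H^{s_c}}.
\]
It depends on $\varphi$ in a Lipschitz way in these norms, and there are $u_\pm\in\dot H^{s_c}(\R)$ such that
\begin{equation}\label{scat}
\|u(t)-e^{it\Delta}u_\pm\|_{\dot H^{s_c}}\to0\qquad\text{as }t\to\pm\infty.
\end{equation}
The maps $\varphi\mapsto u_\pm$ are bi-Lipschitz onto neighborhoods of the origin.

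Suppose in addition that $\varphi\in H^s(\R)$, $s_c\le s\le1$, with a norm of any size. Then $u$ extends the solution of Theorem \ref{thm2}, $\sup_t\|u(t)\|_{H^s}\lesssim\|\varphi\|_{H^s}$, and \eqref{scat} holds in $H^s(\R)$.
\end{thm}

\begin{cor}\label{cor}
Let $\sigma>1$ and $0<s\le1$.
\begin{itemize}
\item[(1)] Equation \eqref{eq} is locally well-posed in $H^s(\R)$, with a locally uniformly continuous flow, if and only if $s\ge s_\sigma$.
\item[(2)] All sufficiently small data in $H^s(\R)$ generate global solutions that scatter in $H^s(\R)$ if and only if $\sigma\ge2$ and $s\ge s_c$.
\end{itemize}
\end{cor}

\begin{remark}
Compared with \cite{BWX}, Theorem \ref{thm3} lowers the regularity to the scaling exponent, asks for smallness only in the scale-invariant norm, and removes the loss of derivatives.

For $\sigma\ge2$, the threshold in Corollary \ref{cor}(1) is sharp even for mere continuity, by Theorem \ref{thm1}(2). For $1<\sigma<2$ and $s_c\le s<\frac1{2\sigma}$, we do not decide whether a merely continuous flow exists, as it does in the integrable case \cite{HKNV}.
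\end{remark}

As in \cite{Sa,BWX}, our linear tools are local smoothing and maximal function estimates. The use of dyadic versions of these norms below $H^{1/2}$ comes from \cite{MR,Ve}. The proofs rest on the following points.

(1) The maximal estimate in $L^{2\sigma}_xL^\infty_t$ costs exactly $s_\sigma$ derivatives. Its endpoint form survives in the Duhamel term because that term has finite $2$-variation.

(2) Below $H^{1/2}$, the difficulty is the interaction of two high frequencies with low frequency output. We write the linearized nonlinearity as a derivative plus a remainder, and measure the remainder in the dual of the maximal norm. Combined with Meyer's telescoping argument \cite{Me}, this uses only two derivatives of $|z|^{2\sigma}$ and so applies to every real $\sigma>1$.

(3) For large data, we linearize around the low frequency part of the datum and remove the first order term by a time-independent gauge. This follows an idea of Vento \cite{Ve}.

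(4) Theorem \ref{thm1} uses two known methods: decoherence of solitary waves \cite{BL,KPV01} and the small dispersion limit \cite{CCT}. The norm inflation comes from a rarefaction wave, since stretching increases the $\dot H^s$ norm when $s<\frac12$.

Section \ref{s2} fixes notation and collects the linear estimates. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}.

\section{Notation and Preliminary}\label{s2}

\subsection{Notation}

By $A\lesssim B$ we mean $A\le CB$, where $C$ may depend on $\sigma$ and $s$. Throughout,
\[
p=2\sigma>2,\qquad p'=\frac p{p-1},\qquad\alpha=\min\{1,p-2\},\qquad F(z)=|z|^p.
\]
We regard $F$ as a function on $\R^2$, with real differentials $F'$ and $F''$. For $j=0,1$,
\begin{equation}\label{F}
\begin{aligned}
|F^{(j)}(z)-F^{(j)}(z')|&\lesssim(|z|+|z'|)^{p-j-1}|z-z'|,\\
|F''(z)-F''(z')|&\lesssim(|z|+|z'|)^{p-2-\alpha}|z-z'|^\alpha.
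\end{aligned}
\end{equation}
The equation reads $u_t-iu_{xx}+\cN(u)=0$. The nonlinearity and its differential are
\[
\cN(u)=F(u)u_x,\qquad\cL(a)b=F(a)b_x+F'(a)[b]\,a_x.
\]
The symmetry $u(t,x)\mapsto\bar u(-t,-x)$ lets us consider only $t\ge0$.

Fix a smooth even function $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_{\le N}$ have symbol $\chi(\xi/N)$, and let $P_N=P_{\le N}-P_{\le N/2}$. We write $\widetilde P_N$ for a slightly wider projection with $\widetilde P_NP_N=P_N$. We work in two settings at once.
\begin{itemize}
\item \emph{The local setting.} Here $p>2$, the time interval is $I=[0,T]$ with $T\le1$, and $N\in\{1,2,4,\dots\}$. We set $P_{\le1/2}=0$ and $\cH^s=H^s(\R)$.
\item \emph{The global setting.} Here $p\ge4$, $I=[0,\infty)$, $N\in2^{\mathbb Z}$ and $\cH^s=\dot H^s(\R)$. All functions belong to $\dot H^{s_c}$ at each time, and the other $\dot H^s$ norms are additional bounds.
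\end{itemize}
In both settings we define $X_N$ and $|u|_s$ by \eqref{X}, and put
\[
\|u\|_*=|u|_{s_\sigma}+\|u\|_{L^p_xL^\infty_t}.
\]
Forcing terms $f=\sum_NP_Nf$ are measured by
\begin{gather*}
\|f\|_{Y_N}=\inf_{f=f_1+f_2+f_3}\Big(\|f_1\|_{L^1_tL^2_x}+N^{-\frac12}\|f_2\|_{L^1_xL^2_t}+N^{s_\sigma}\|f_3\|_{L^{p'}_xL^1_t}\Big),\\
\|f\|_{Y^s}=\Big(\sum_NN^{2s}\|P_Nf\|_{Y_N}^2\Big)^{\frac12}.
\end{gather*}
Minkowski's inequality gives $\|f\|_{Y^s}\lesssim\|f\|_{L^1_t\cH^s}$.

Convolution in $x$ with an $L^1$ kernel is bounded on all these mixed Lebesgue spaces. Hence the projections are bounded on them, and Bernstein's inequality $\|\partial_xa\|\lesssim K\|a\|$ holds in them whenever $\hat a$ is supported in $|\xi|\le2K$.

\subsection{Preliminary}

\begin{lem}[Smoothing effects, \cite{KPV91,KPV93}]\label{smooth}
On any time interval containing $0$,
\[
\big\||\partial_x|^{\frac12}e^{it\Delta}\phi\big\|_{L^\infty_xL^2_t}\lesssim\|\phi\|_{L^2},\qquad
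\Big\|\partial_x\int_0^te^{i(t-t')\Delta}f\,dt'\Big\|_{L^\infty_xL^2_t}\lesssim\|f\|_{L^1_xL^2_t}.
\]
\end{lem}

For $p<4$ the next estimate is usually stated with more than $\frac1p$ derivatives; see \cite{RV}. We need the endpoint, so we include a proof.

\begin{lem}[Maximal function estimates]\label{max}
In both settings,
\[
\|e^{it\Delta}\phi\|_{L^p_xL^\infty_t}\lesssim\|\phi\|_{\cH^{s_\sigma}}.
\]
\end{lem}

\begin{proof}
The case $p=4$ is the estimate $\|e^{it\Delta}\phi\|_{L^4_xL^\infty_t(\R\times\R)}\lesssim\|\phi\|_{\dot H^{1/4}}$ of \cite{KR,KPV91}.

Let $p\ne4$. Let $k_N(x)$ be the supremum over $t\in I-I$ of the modulus of the kernel of $e^{it\Delta}\widetilde P_N^2$. The $TT^*$ argument and Young's inequality give, for $q\ge2$,
\[
\|e^{it\Delta}\widetilde P_N\phi\|_{L^q_xL^\infty_t}\lesssim\|k_N\|_{L^{q/2}}^{1/2}\|\phi\|_{L^2}.
\]
Van der Corput's lemma gives $k_N(x)\lesssim N(1+N|x|)^{-1/2}$. In the local setting, two integrations by parts also give $k_N(x)\lesssim N(N|x|)^{-2}$ for $|x|\gg N$. Therefore
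\[
\|k_N\|_{L^{q/2}}^{1/2}\lesssim N^{\gamma(q)},\qquad
\gamma(q)=\begin{cases}\frac1q,&2<q<4\ \text{(local setting)},\\ \frac12-\frac1q,&q>4.\end{cases}
\]
Choose $q_0<p<q_1$ in the same one of these two ranges. The map $(\phi_N)\mapsto\sum_Ne^{it\Delta}\widetilde P_N\phi_N$ is bounded from $\ell^1(L^2)$ with weight $N^{\gamma(q_j)}$ into $L^{q_j}_xL^\infty_t$, for $j=0,1$.

On that range $\gamma$ is a nonconstant affine function of $1/q$. Real interpolation with second index $p$ \cite[Chapter 5]{BeL} therefore gives
\[
\|e^{it\Delta}\phi\|_{L^p_xL^\infty_t}\lesssim\Big(\sum_NN^{p\gamma(p)}\|P_N\phi\|_{L^2}^p\Big)^{\frac1p}.
\]
Since $\gamma(p)=s_\sigma$ and $\ell^2\subset\ell^p$, the lemma follows.
\end{proof}

For the Duhamel term we use the embedding $V^r\subset U^q$, in the following form.

\begin{lem}[{\cite[Section 2]{HHK}}]\label{var}
Let $H$ be a Hilbert space and $1\le r<q<\infty$. Suppose that $g:I\to H$ is continuous, $g(0)=0$, and
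\[
V_r(g)=\sup_{t_0<\dots<t_n}\Big(\sum_j\|g(t_{j+1})-g(t_j)\|_H^r\Big)^{\frac1r}<\infty.
\]
Then $g=\sum_kc_kg_k$ with $\sum_k|c_k|\lesssim V_r(g)$. Each $g_k$ is a step function $\sum_j1_{J_j}\phi_j$, with disjoint intervals $J_j$ and $\sum_j\|\phi_j\|_H^q\le1$.
\end{lem}

Suppose that a space-time norm $Z$ satisfies $\|e^{it\Delta}\phi\|_Z\lesssim\|\phi\|_H$, and that $\|\sum_j1_{J_j}u_j\|_Z^q\le\sum_j\|u_j\|_Z^q$ for disjoint time intervals. Applying this to each $g_k$ gives
\begin{equation}\label{transfer}
\|e^{it\Delta}g(t)\|_Z\lesssim V_r(g).
\end{equation}
The second hypothesis holds for $Z=L^\infty_xL^2_t$ with $q=2$, and for $Z=L^p_xL^\infty_t$ with $q=p$.

\begin{lem}[Linear estimates]\label{lin}
Let $0\le s\le1$ and $u=e^{it\Delta}\phi+\int_0^te^{i(t-t')\Delta}f\,dt'$. In both settings, and uniformly in $T$,
\[
|u|_s\lesssim\|\phi\|_{\cH^s}+\|f\|_{Y^s},\qquad
\|u\|_{L^p_xL^\infty_t}\lesssim\|\phi\|_{\cH^{s_\sigma}}+\|f\|_{Y^{s_\sigma}}.
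\]
If $\phi\in\cH^s$ and $f\in Y^s$, then $e^{-it\Delta}u(t)$ is continuous in $\cH^s$. In the global setting it has a limit in $\cH^s$ as $t\to\infty$.
\end{lem}

\begin{proof}
Lemmas \ref{smooth} and \ref{max} give
\[
\|e^{it\Delta}\widetilde P_N\phi\|_{X_N}+N^{-s_\sigma}\|e^{it\Delta}\widetilde P_N\phi\|_{L^p_xL^\infty_t}\lesssim\|\phi\|_{L^2}.
\]
For the block $N=1$ of the local setting, the $L^\infty_xL^2_t$ bound follows instead from the $L^\infty_tL^2_x$ bound, Bernstein's inequality and $T\le1$. The same remark applies to the Duhamel term below. By duality, for every interval $J\subset I$,
\begin{equation}\label{dual}
\Big\|\int_Je^{-it\Delta}\widetilde P_Nh\,dt\Big\|_{L^2}\lesssim\|1_Jh\|_{Y_N}.
\end{equation}
This gives the $L^\infty_tL^2_x$ bound for $P_Nu$. The right side of \eqref{dual} tends to zero when $J$ shrinks to a point or moves to infinity. Summing in $\ell^2$ proves continuity and the existence of the limit.

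To estimate the Duhamel term in $L^\infty_xL^2_t$, write $P_Nf=\widetilde P_N(f_1+f_2+f_3)$. For $f_1$ use Minkowski's inequality, and for $f_2$ use Lemma \ref{smooth}. For $f_3$, disjoint intervals satisfy
\[
\sum_j\|1_{J_j}f_3\|_{L^{p'}_xL^1_t}^{p'}\le\|f_3\|_{L^{p'}_xL^1_t}^{p'}.
\]
By \eqref{dual}, the function $\int_0^te^{-it'\Delta}\widetilde P_Nf_3\,dt'$ thus has $p'$-variation $\lesssim N^{s_\sigma}\|f_3\|_{L^{p'}_xL^1_t}$ in $L^2$. Since $p'<2$, we can apply \eqref{transfer} with $Z=N^{-1/2}L^\infty_xL^2_t$, on the subspace of $L^2$ with Fourier support in that of $\widetilde P_N$. This proves the bound for $|u|_s$.

Finally, each of the three norms defining $Y_N$ satisfies $\sum_j\|1_{J_j}h\|^2\le\|h\|^2$. So \eqref{dual} shows that $\int_0^te^{-it'\Delta}f\,dt'$ has $2$-variation $\lesssim\|f\|_{Y^{s_\sigma}}$ in $\cH^{s_\sigma}$. Since $2<p$, Lemma \ref{max} and \eqref{transfer} give the maximal estimate.
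\end{proof}

Applying Lemma \ref{lin} to $u-P_{\le N}u$ shows that $P_{\le N}u\to u$ in $L^p_xL^\infty_t$. Hence $u\in X^s_T$ in the local setting when $s_\sigma\le s\le1$. In particular, solutions of \eqref{eq} in $C([0,T];H^2)$ belong to $X^s_T$, because their nonlinearity lies in $C([0,T];H^1)$.

\section{Proof of Theorem \ref{thm1}}\label{s3}

\subsection{Decoherence of solitary waves}

Let $2<p<4$ and $s_c\le s<\frac1p$. In \eqref{soliton} take $c=-2k$ and $\omega=k^2(1+\beta^2)$, where $k\ge1$ and $0<\beta\le1$. Then
\[
\phi_{\omega,c}(x)=(k\beta^2)^{\frac1p}e^{-ikx}h_\beta(\beta kx),
\]
where
\[
h_\beta(y)=m_\beta(y)^{\frac1p}\exp\Big\{-\frac{i\beta}{p+2}\int_{-\infty}^ym_\beta\Big\},\qquad
m_\beta(y)=\frac{p+2}{\sqrt{1+\beta^2}\cosh(py)+1}.
\]
The map $\beta\mapsto h_\beta$ is continuous from $[0,1]$ to $H^1(\R)$, and $h_0$ is positive and integrable.

For $g\in H^1(\R)$, a change of variables gives
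\[
\|e^{-ikx}g(\beta kx)\|_{H^s}^2=\frac1{\beta k}\int\big(1+k^2(\beta\eta-1)^2\big)^s|\hat g(\eta)|^2\,d\eta.
\]
Consequently
\begin{equation}\label{packet}
\big\|(k\beta^2)^{\frac1p}e^{-ikx}g(\beta kx)\big\|_{H^s}\lesssim k^{s-s_c}\beta^{\frac2p-\frac12}\|g\|_{H^1}.
\end{equation}
Restricting the integral to $|\eta|\le\frac12$ gives the matching lower bound for $g=h_\beta$ and small $\beta$.

Fix a small $\varepsilon>0$, and define $\beta=\beta(k)$ by $k^{s-s_c}\beta^{\frac2p-\frac12}=\varepsilon$. Since $s\ge s_c$ and $p<4$, this $\beta$ is small uniformly in $k\ge1$. Thus $\|\phi_{\omega,c}\|_{H^s}\sim\varepsilon$. Moreover, because $ps<1$,
\[
\beta k=\varepsilon^{\frac{2p}{4-p}}\,k^{\frac{2(1-ps)}{4-p}}\to\infty\qquad\text{as }k\to\infty.
\]

Set $\omega'=\omega+\pi/T=k^2(1+\beta'^2)$. Then $\mu=\beta'/\beta\to1$ as $k\to\infty$. The difference $\phi_{\omega',c}-\phi_{\omega,c}$ is the function in \eqref{packet} with
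\[
g=\mu^{\frac2p}h_{\beta'}(\mu\,\cdot)-h_\beta.
\]
This $g$ tends to zero in $H^1$, so $\|\phi_{\omega',c}-\phi_{\omega,c}\|_{H^s}\to0$.

The two waves have the same velocity, and their phases at time $T$ are opposite. Hence
\[
\|u_{\omega,c}(T)-u_{\omega',c}(T)\|_{H^s}=\|\phi_{\omega,c}+\phi_{\omega',c}\|_{H^s}\gtrsim\varepsilon
\]
for large $k$. Choosing $\varepsilon$ small in terms of $r$ proves (1).

\subsection{Norm inflation}

Let $0<s<s_c$. In particular $s<\frac12$.

\emph{Step 1: the equation without dispersion.} We claim that for every $M>0$ there is a compactly supported $U\in C^2([0,1]\times\R)$, with $0\ne U(0)\in C_c^\infty(\R)$, such that
\begin{equation}\label{burgers}
U_t+F(U)U_x=0,\qquad\|U(1)\|_{\dot H^s}\ge M\|U(0)\|_{H^s}.
\end{equation}

Fix $\Lambda>1$ with $\Lambda^{\frac12-s}>M$. Choose $0\le r\in C_c^\infty(\R)$ such that $(r^p)'\ge-\frac12$ everywhere, and $(r^p)'=\Lambda-1$ on an open interval $J$ on which $r>0$. Any function that rises steeply enough and falls slowly enough can be arranged to do this. For $0\le t\le1$, the map $\Xi_t(x)=x+tr(x)^p$ is a $C^2$ diffeomorphism of $\R$.

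Fix a real $\vartheta\in C_c^\infty(J)$, not identically zero, and define
\[
U_n(t,\Xi_t(x))=r(x)e^{in\vartheta(x)},\qquad n=0,1,2,\dots
\]
Since $F(U_n)=r(x)^p$ along $t\mapsto\Xi_t(x)$, each $U_n$ solves the equation in \eqref{burgers}.

Put $W_n=r(e^{in\vartheta}-1)$, which is supported in $J$. Then
\[
U_n(0)=U_0(0)+W_n,\qquad U_n(1)=U_0(1)+W_n\circ\Xi_1^{-1}.
\]
On $J$ the map $\Xi_1$ is affine with slope $\Lambda$. Therefore
\[
\|W_n\circ\Xi_1^{-1}\|_{\dot H^s}=\Lambda^{\frac12-s}\|W_n\|_{\dot H^s}.
\]
The sequence $W_n$ is bounded in $L^2$, and $\|W_n\|_{\dot H^s}\to\infty$. Indeed, otherwise a subsequence of $re^{in\vartheta}$ would converge strongly in $L^2_{\rm loc}$. This is impossible on an interval where $\vartheta'\ne0$, since there the sequence tends weakly to zero while its modulus is $r>0$.

It follows that $\|U_n(1)\|_{\dot H^s}/\|U_n(0)\|_{H^s}\to\Lambda^{\frac12-s}$. Taking $U=U_n$ with $n$ large proves the claim.

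\emph{Step 2: small dispersion.} For $0<\nu\le1$, let $v$ solve
\[
v_t+F(v)v_x=i\nu v_{xx},\qquad v(0)=U(0).
\]
Equivalently, $\nu^{-1/p}v(t/\nu,x)$ solves \eqref{eq}. By the $H^2$ theory \cite{HO}, $v$ exists in $C_tH^2$ as long as its $H^2$ norm stays bounded.

Consider a time interval in $[0,1]$, starting at $0$, on which $\|v\|_{W^{1,\infty}}\le1+\sup_t\|U(t)\|_{W^{1,\infty}}$. The constants below depend on $U$ but not on $\nu$. The equation for $v_{xx}$ is
\[
\big(\partial_t+F(v)\partial_x-i\nu\partial_x^2\big)v_{xx}=-2\,\partial_x(F(v))\,v_{xx}-\partial_x^2(F(v))\,v_x.
\]
Its right side is $O(\|v\|_{H^2})$ in $L^2$, and $F(v)$ is real and Lipschitz. The usual energy estimate, justified by mollification, gives $\|v\|_{H^2}\le C$.

The difference $z=v-U$ solves
\[
z_t+F(v)z_x-i\nu z_{xx}=-(F(v)-F(U))U_x+i\nu U_{xx},\qquad z(0)=0.
\]
Hence $\|z\|_{L^2}\le C\nu$. Interpolation gives $\|z\|_{H^1}+\|z\|_{W^{1,\infty}}\le C\nu^{1/4}$. For small $\nu$, a continuity argument shows that $v$ exists on $[0,1]$, and
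\[
\|v(1)\|_{\dot H^s}\ge\tfrac12M\|U(0)\|_{H^s}.
\]

\emph{Step 3: rescaling.} Take $M=2\varepsilon^{-2}$, and define $\lambda$ by
\[
\nu^{-\frac1p}\lambda^{s-s_c}\|U(0)\|_{H^s}=\varepsilon.
\]
Since $s<s_c$, we have $\lambda\ge1$ for small $\nu$. The function
\[
u(t,x)=(\lambda/\nu)^{\frac1p}v(\lambda^2t/\nu,\lambda x)
\]
solves \eqref{eq} and satisfies $\|u(0)\|_{H^s}\le\varepsilon$. At $t_*=\nu\lambda^{-2}\le\nu$ it satisfies $\|u(t_*)\|_{\dot H^s}\ge\frac12M\varepsilon=\varepsilon^{-1}$. Taking $\nu<\varepsilon$ proves (2).\qed

\section{Proof of Theorem \ref{thm2}}\label{s4}

The first two subsections apply in both settings. Throughout, put
\[
\theta=\theta(s)=\begin{cases}1,&0\le s<\frac12,\\ \alpha,&\frac12\le s\le1.\end{cases}
\]

\subsection{Estimates on $\cL(a)b$}

For a function $a$ with Fourier support in $|\xi|\le2K$, define
\[
[a]_K=\|a\|_{L^p_xL^\infty_t}+K^{s_\sigma-\frac12}\|a_x\|_{L^\infty_xL^2_t}.
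\]

\begin{lem}\label{core}
Let $a,a',b$ have Fourier support in $|\xi|\le2K$. Put
\[
A=[a]_K+[a']_K,\qquad d=[a-a']_K,\qquad B=\|b\|_{X_K},
\]
and $E=(\cL(a)-\cL(a'))b$. Then
\begin{align}
\|P_NE\|_{Y_N}&\lesssim(N/K)^{s_\sigma}A^{p-1}d\,B,&&N\le K,\label{c1}\\
\|P_NE\|_{Y_N}&\lesssim(K/N)^{\frac12}A^{p-1}d\,B,&&N>K,\label{c2}\\
\|P_NE\|_{Y_N}&\lesssim(K/N)^{\frac32}A^{p-\alpha}d^\alpha B,&&N>K.\label{c3}
\end{align}
\end{lem}

\begin{proof}
Bernstein's inequality gives
\[
\|\partial_x^ja\|_{L^p_xL^\infty_t}\lesssim K^jA,\qquad\|\partial_x^jb\|_{L^\infty_xL^2_t}\lesssim K^{j-\frac12}B.
\]
The first bound also holds for $a'$, and for $a-a'$ with $d$ in place of $A$. By \eqref{F} and H\"older's inequality,
\begin{equation}\label{Fdiff}
\begin{aligned}
\|F(a)-F(a')\|_{L^1_xL^\infty_t}&\lesssim A^{p-1}d,\\
\|F'(a)-F'(a')\|_{L^{p'}_xL^\infty_t}&\lesssim A^{p-2}d,\\
\|F''(a)-F''(a')\|_{L^{p/(p-2)}_xL^\infty_t}&\lesssim A^{p-2-\alpha}d^\alpha.
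\end{aligned}
\end{equation}
In the same three spaces, $F^{(j)}(a')$ is $O(A^{p-j})$.

\emph{Case $N>K$.} We have
\[
E=(F(a)-F(a'))b_x+(F'(a)-F'(a'))[b]\,a_x+F'(a')[b]\,(a-a')_x.
\]
Place $b$ or $b_x$ in $L^\infty_xL^2_t$, and the remaining factors in $L^1_xL^\infty_t$. This gives $\|E\|_{L^1_xL^2_t}\lesssim K^{1/2}A^{p-1}d\,B$, and hence \eqref{c2}.

Next,
\begin{multline*}
\partial_x(\cL(a)b)=F(a)b_{xx}+F'(a)[a_x]b_x+F'(a)[b_x]a_x\\
+F'(a)[b]a_{xx}+F''(a)[b,a_x]a_x.
\end{multline*}
Subtract the same expression for $a'$, one factor at a time, and use the same placement. Since $d\le A$, we obtain
\[
\|E_x\|_{L^1_xL^2_t}\lesssim K^{\frac32}A^{p-\alpha}d^\alpha B.
\]
For $N>K$ the projection $P_N$ is supported away from the origin. Thus $\|P_NE\|_{L^1_xL^2_t}\lesssim N^{-1}\|E_x\|_{L^1_xL^2_t}$, and \eqref{c3} follows.

\emph{Case $N\le K$.} We use the identity
\[
\cL(a)b=\partial_x(F(a)b)+Q(a),\qquad Q(a)=F'(a)[b]\,a_x-F'(a)[a_x]\,b.
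\]
The first term contributes at most
\[
N^{-\frac12}\cdot N\,\|(F(a)-F(a'))b\|_{L^1_xL^2_t}\lesssim(N/K)^{\frac12}A^{p-1}d\,B.
\]
This suffices because $s_\sigma<\frac12$.

In $Q(a)-Q(a')$, place both $b$ and the differentiated factor in $L^\infty_xL^2_t$. Place the factor involving $F'$ in $L^{p'}_xL^\infty_t$. By \eqref{Fdiff},
\[
\|Q(a)-Q(a')\|_{L^{p'}_xL^1_t}\lesssim A^{p-1}d\cdot K^{\frac12-s_\sigma}\cdot K^{-\frac12}B.
\]
Multiplying by $N^{s_\sigma}$ gives \eqref{c1}.
\end{proof}

\subsection{Estimates on the nonlinear remainder}

In the local setting, let $\psi\in L^2(\R)$ be independent of time, with
\begin{equation}\label{psi}
\operatorname{supp}\hat\psi\subset[-2,2],\qquad\|\psi\|_{L^p}\le R.
\end{equation}
In the global setting, let $\psi=0$. Define
\[
\cR(w)=\cN(\psi+w)-\cN(\psi)-\cL(\psi)w.
\]

\begin{prop}\label{nonlin}
If $\|w\|_*<\infty$, then $\cR(P_{\le K}w)$ converges in $Y^{s_\sigma}$ as $K\to\infty$. Denote the limit by $\cR(w)$. If $\|w\|_*,\|w'\|_*\le1$ and $0\le s\le1$, then
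\begin{equation}\label{main}
\|\cR(w)-\cR(w')\|_{Y^s}\le C(R)\big(\|w\|_*^\theta\,|w-w'|_s+\|w-w'\|_*^\theta\,|w'|_s\big).
\end{equation}
In particular, $\|\cR(w)\|_{Y^s}\le C(R)\|w\|_*^\theta|w|_s$.
\end{prop}

\begin{proof}
For $0\le\tau\le1$, put $w_{K,\tau}=P_{\le K/2}w+\tau P_Kw$. Since $s_\sigma<\frac12$,
\[
\|\partial_xw_{K,\tau}\|_{L^\infty_xL^2_t}\lesssim\sum_{L\le K}L^{\frac12}\|P_Lw\|_{X_L}\lesssim K^{\frac12-s_\sigma}|w|_{s_\sigma}.
\]
Hence $[w_{K,\tau}]_K\lesssim\|w\|_*$. In the local setting we also have $[\psi]_K\lesssim R$, by Bernstein's inequality and $T\le1\le K$.

The fundamental theorem of calculus gives
\begin{align*}
G_K(w)&:=\cR(P_{\le K}w)-\cR(P_{\le K/2}w)\\
&\phantom{:}=\int_0^1\big(\cL(\psi+w_{K,\tau})-\cL(\psi)\big)P_Kw\,d\tau.
\end{align*}
Moreover $\cR(P_{\le K}w)=\sum_{L\le K}G_L(w)$. In the global setting this uses
\[
\|\cN(P_{\le L}w)\|_{L^1_xL^2_t}\lesssim L^{\frac12-s_\sigma}\|w\|_*^{p+1}\to0\qquad\text{as }L\to0.
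\]

The integrand of $G_K(w)-G_K(w')$ equals
\[
\big(\cL(\psi+w_{K,\tau})-\cL(\psi)\big)P_K(w-w')+\big(\cL(\psi+w_{K,\tau})-\cL(\psi+w'_{K,\tau})\big)P_Kw'.
\]
Apply Lemma \ref{core} to each term. Use \eqref{c1} and \eqref{c2} if $s<\frac12$, and use \eqref{c1} and \eqref{c3} if $s\ge\frac12$. With $\kappa=\frac12$ and $\kappa=\frac32$ respectively, we get
\begin{multline*}
N^s\|P_N(G_K(w)-G_K(w'))\|_{Y_N}
\le C(R)\min\Big\{\Big(\frac NK\Big)^{s+s_\sigma},\Big(\frac KN\Big)^{\kappa-s}\Big\}\\
\times K^s\Big(\|w\|_*^\theta\|P_K(w-w')\|_{X_K}+\|w-w'\|_*^\theta\|P_Kw'\|_{X_K}\Big).
\end{multline*}
Both exponents $s+s_\sigma$ and $\kappa-s$ are positive. Schur's test now gives \eqref{main}.

Take $w'=0$ and sum only over large $K$. The same estimate shows that $\sum_KG_K(w)$ converges in $Y^{s_\sigma}$. For this conclusion the restriction $\|w\|_*\le1$ only affects the constant.
\end{proof}

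With $\psi=0$, this proves the convergence of $\cN(P_{\le K}u)$ announced in the Introduction. Since $P_{\le K}\psi=\psi$ for $K\ge2$, the identity defining $\cR$ remains valid in the limit.

\subsection{Estimates on the linearized flow}

For the rest of this section we work in the local setting, with $s_\sigma\le s\le1$.

\begin{lem}\label{gauge}
Let $\psi$ satisfy \eqref{psi}. There is $T_0(R)>0$ with the following property. For $T\le T_0(R)$, $w_0\in H^s$ and $f\in Y^s$, the problem
\begin{equation}\label{lineq}
w_t-iw_{xx}+\cL(\psi)w=f,\qquad w(0)=w_0,
\end{equation}
has a unique solution in $C([0,T];H^s)$. It belongs to $X^s_T$, and
\[
\|w\|_{X^s_T}\le C(R)\big(\|w_0\|_{H^s}+\|f\|_{Y^s}\big).
\]
\end{lem}

\begin{proof}
Let $\Gamma(x)=\frac12\int_0^xF(\psi)$. Bernstein's inequality bounds $\psi$ and each of its derivatives in $L^\infty$ by a multiple of $R$. Since $F\in C^2$, the functions $g=e^{\pm i\Gamma}$ satisfy $\|g\|_{W^{3,\infty}}\le C(R)$.

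We first check that multiplication by $g$ is bounded on $H^s$, $X^s_T$ and $Y^s$. On each mixed Lebesgue space used above, the operator $P_Ng\widetilde P_K$ is bounded. If $N/K$ or $K/N$ exceeds a fixed constant, only the frequencies of $g$ of size $\gtrsim\max\{N,K\}$ contribute. The operator norm is then at most $C(R)\max\{N,K\}^{-3}$.

The ratios of the weights at frequencies $N$ and $K$, in $|\cdot|_s$ or in $Y^s$, are at most $\max\{N,K\}^{3/2}$. So Schur's test gives the required bounds. Boundedness on $L^p_xL^\infty_t$ is clear. The convergence condition in the definition of $X^s_T$ is also preserved, because $\partial_x(gP_{\le N}w)\in L^p_xL^\infty_t$ for each $N$.

A direct computation shows that \eqref{lineq} is equivalent to the following equation for $v=e^{i\Gamma}w$:
\[
v_t-iv_{xx}+Vv=e^{i\Gamma}f,\qquad
Vv=-(\Gamma''+i\Gamma'^2)v+e^{i\Gamma}F'(\psi)[e^{-i\Gamma}v]\,\psi_x.
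\]
Here $Vv=V_1v+V_2\bar v$ with $\|V_j\|_{W^{1,\infty}}\le C(R)$. As $0\le s\le1$,
\[
\|Vv\|_{Y^s}\lesssim\|Vv\|_{L^1_tH^s}\le C(R)\,T\,\|v\|_{L^\infty_tH^s}.
\]
For small $T$, Lemma \ref{lin} and a Neumann series give existence, uniqueness and the estimate for $v$. Multiplying by $e^{-i\Gamma}$ finishes the proof.
\end{proof}

\subsection{Existence and continuity of the flow}

Let $\varphi\in H^s$. For dyadic $\lambda\le1$, put
\[
\varphi_\lambda=\lambda^{\frac1p}\varphi(\lambda\,\cdot),\qquad\psi=P_{\le1}\varphi_\lambda,\qquad w_0=\varphi_\lambda-\psi.
\]
Dyadic scaling preserves the definition of the nonlinearity and membership in the spaces $X^s_T$. So it suffices to solve \eqref{eq} for data near $\varphi_\lambda$.

The $L^p$ norm is scale invariant and $H^s\subset L^p$. Thus \eqref{psi} holds with $R=C\|\varphi\|_{H^s}$, for every $\lambda$. Since $s\ge s_c$,
\begin{equation}\label{tail}
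\|w_0\|_{H^s}^2\lesssim\lambda^{2(s-s_c)}\int_{|\xi|\ge1/\lambda}|\xi|^{2s}|\hat\varphi(\xi)|^2\,d\xi\to0\qquad\text{as }\lambda\to0.
\end{equation}
Also $\|\psi_x\|_{L^2}\lesssim\lambda^{s-s_c}\|\varphi\|_{\dot H^s}\lesssim R$. Therefore $f_0=i\psi_{xx}-\cN(\psi)$ satisfies
\[
\|f_0\|_{Y^s}\lesssim T\|f_0\|_{H^1}\le C(R)\,T.
\]

The function $\psi+w$ solves \eqref{eq} if and only if
\begin{equation}\label{weq}
w_t-iw_{xx}+\cL(\psi)w=f_0-\cR(w).
\end{equation}
Let $\Phi(w)$ be the solution of \eqref{lineq} with right side $f_0-\cR(w)$. Consider the ball
\[
\mathcal B=\{w\in X^s_T:\|w\|_{X^s_T}\le\rho\},\qquad\rho\le1,
\]
with the metric $\|w-w'\|_*$. It is complete by Fatou's lemma.

Apply Proposition \ref{nonlin} and Lemma \ref{gauge} at the regularities $s$ and $s_\sigma$, and recall that $\theta(s_\sigma)=1$. For $w,w'\in\mathcal B$ and $C=C(R)$, we obtain
\begin{align*}
\|\Phi(w)\|_{X^s_T}&\le C\big(\|w_0\|_{H^s}+T+\rho^{1+\theta}\big),\\
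\|\Phi(w)-\Phi(w')\|_*&\le C\rho\,\|w-w'\|_*.
\end{align*}

Choose $\rho$ with $C\rho^\theta\le\frac14$, and then $T\le T_0(R)$ with $CT\le\frac\rho4$. By \eqref{tail} we can choose $\lambda$ with $C\|w_0\|_{H^s}\le\frac\rho4$. Then $\Phi$ is a contraction of $\mathcal B$.

Keeping $\psi$ fixed, the same holds for every datum $\psi+w_0'$ with $C\|w_0'\|_{H^s}\le\frac\rho2$. Undoing the scaling gives solutions on $[0,\lambda^2T]$ for all data in a ball around $\varphi$. If $s>s_c$, then \eqref{tail} allows us to choose $\lambda$ in terms of $R$ alone.

For two such solutions, the same estimates give
\begin{align*}
\|w-w'\|_*&\lesssim_R\|w(0)-w'(0)\|_{H^{s_\sigma}},\\
\|w-w'\|_{X^s_T}&\lesssim_R\|w(0)-w'(0)\|_{H^s}+\|w-w'\|_*^\theta.
\end{align*}
Thus the flow is H\"older continuous of exponent $\theta$. We have $\theta=1$ if $s<\frac12$ or $\sigma\ge\frac32$, and $\theta=2\sigma-2$ otherwise.

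\subsection{Uniqueness}

Every $w\in X^s_T$ satisfies
\begin{equation}\label{short}
\limsup_{T'\to0}\|w\|_{X^s_{T'}}\lesssim\|w(0)\|_{H^s}.
\end{equation}
Indeed, for each $N$, Bernstein's inequality gives
\[
\|P_Nw\|_{L^\infty_xL^2_t(\R\times[0,T'])}\lesssim(NT')^{\frac12}\|P_Nw\|_{L^\infty_tL^2_x}\to0.
\]
So $\|P_Nw\|_{X_N}\to\|P_Nw(0)\|_{L^2}$ as $T'\to0$, and dominated convergence handles $|w|_s$.

Next, $P_{\le N}w$ is continuous in $(t,x)$. Hence its $L^p_xL^\infty_t$ norm on $[0,T']$ tends to $\|P_{\le N}w(0)\|_{L^p}\lesssim\|w(0)\|_{H^s}$. The remainder $w-P_{\le N}w$ is small in that norm for large $N$, by the definition of $X^s_T$. This proves \eqref{short}.

Now take two solutions in $X^s_T$ with the same datum. Rescale them as above, with $\lambda$ small, and subtract $\psi$. By \eqref{tail} and \eqref{short}, both belong to $\mathcal B$ on a short time interval. By the uniqueness in Lemma \ref{gauge}, both are fixed points of $\Phi$ there, so they agree.

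The set of times up to which they agree is closed, and the same argument can be restarted at any such time. Hence they agree on $[0,T]$.\qed

\section{Proof of Theorem \ref{thm3}}\label{s5}

We work in the global setting, so $p\ge4$, $s_\sigma=s_c$, $\theta=1$ and $\psi=0$. Define
\[
\Phi(u)=e^{it\Delta}\varphi-\int_0^te^{i(t-t')\Delta}\cN(u)\,dt'
\]
on the complete metric space of $u\in C([0,\infty);\dot H^{s_c})$ with $\|u\|_*\le\rho\le1$. Lemma \ref{lin} and Proposition \ref{nonlin} give
\[
\|\Phi(u)\|_*\le C_0\|\varphi\|_{\dot H^{s_c}}+C\rho^2,\qquad
\|\Phi(u)-\Phi(u')\|_*\le C\rho\,\|u-u'\|_*.
\]
Take $\rho=2C_0\delta_0$ with $\delta_0$ small. Then $\Phi$ is a contraction. Its fixed point is a global solution, and
\[
\|u\|_*\lesssim\|\varphi\|_{\dot H^{s_c}},\qquad\|u-u'\|_*\lesssim\|\varphi-\varphi'\|_{\dot H^{s_c}}.
\]

Since $\cN(u)\in Y^{s_c}$, Lemma \ref{lin} shows that $e^{-it\Delta}u(t)$ converges in $\dot H^{s_c}$ to
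\[
u_+=\varphi-\int_0^\infty e^{-it\Delta}\cN(u)\,dt.
\]
This is \eqref{scat}. Furthermore,
\[
\|(u_+-\varphi)-(u_+'-\varphi')\|_{\dot H^{s_c}}\lesssim\|\cN(u)-\cN(u')\|_{Y^{s_c}}\lesssim\delta_0\|\varphi-\varphi'\|_{\dot H^{s_c}}.
\]
So $\varphi\mapsto u_+$ is a small Lipschitz perturbation of the identity that fixes $0$. It is therefore bi-Lipschitz onto a neighborhood of $0$.

Now let $\varphi\in H^s$ with $s_c\le s\le1$. For $\ell\in\{0,s\}$,
\[
|\Phi(u)|_\ell\le C_1\|\varphi\|_{\dot H^\ell}+C\rho\,|u|_\ell.
\]
The constants are uniform in $0\le\ell\le1$: since $\alpha=1$, we may use \eqref{c1} and \eqref{c3} for all these $\ell$. After decreasing $\delta_0$, the conditions $|u|_\ell\le2C_1\|\varphi\|_{\dot H^\ell}$ define a nonempty closed set that $\Phi$ maps into itself. The fixed point lies in this set.

Consequently $\sup_t\|u(t)\|_{H^s}\lesssim\|\varphi\|_{H^s}$ and $\cN(u)\in Y^0\cap Y^s$. By Lemma \ref{lin}, $e^{-it\Delta}u(t)$ converges in $L^2\cap\dot H^s=H^s$.

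On every time interval of length at most one, $u$ belongs to the space $X^s_T$. Here the low frequencies are controlled by the $L^2$ bound and Bernstein's inequality. Thus $u$ agrees with the solution of Theorem \ref{thm2}. Negative times follow by symmetry.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) follows from Theorems \ref{thm1} and \ref{thm2}. The sufficiency in (2) follows from Theorem \ref{thm3}.

For the necessity, a solitary wave does not scatter, because its supremum of $L^2$ norms over unit intervals does not decay. If $\sigma<2$, then $\|\phi_{\omega,c}\|_{H^1}\to0$ as $c\to-2\sqrt\omega$, by \cite[Theorem 1.1]{BWX}. If $0<s<s_c$, then the rescalings \eqref{scaling} of a fixed solitary wave have data tending to zero in $H^s$ as $\lambda\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} H. Bahouri and G. Perelman, Global well-posedness for the derivative nonlinear Schr\"odinger equation, Invent. Math. 229 (2022), 639--688.

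\bibitem{BS} R. Bai and J. Shen, Wave operator for the generalized derivative nonlinear Schr\"odinger equation, arXiv:2312.14505.

\bibitem{BWX} R. Bai, Y. Wu and J. Xue, Optimal small data scattering for the generalized derivative nonlinear Schr\"odinger equations, J. Differential Equations 269 (2020), 6422--6447.

\bibitem{BeL} J. Bergh and J. L\"ofstr\"om, Interpolation Spaces: An Introduction, Springer, 1976.

\bibitem{BL} H. Biagioni and F. Linares, Ill-posedness for the derivative Schr\"odinger and generalized Benjamin--Ono equations, Trans. Amer. Math. Soc. 353 (2001), 3649--3659.

\bibitem{BuP} N. Burq and F. Planchon, Smoothing and dispersive estimates for 1D Schr\"odinger equations with BV coefficients and applications, J. Funct. Anal. 236 (2006), 265--298.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, Ill-posedness for nonlinear Schr\"odinger and wave equations, arXiv:math/0311048.

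\bibitem{FHI} N. Fukaya, M. Hayashi and T. Inui, A sufficient condition for global existence of solutions to a generalized derivative nonlinear Schr\"odinger equation, Anal. PDE 10 (2017), 1149--1167.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.

\bibitem{Hao} C. Hao, Well-posedness for one-dimensional derivative nonlinear Schr\"odinger equations, Commun. Pure Appl. Anal. 6 (2007), 997--1021.

\bibitem{HKNV} B. Harrop-Griffiths, R. Killip, M. Ntekoume and M. Vi\c{s}an, Global well-posedness for the derivative nonlinear Schr\"odinger equation in $L^2(\R)$, arXiv:2204.12548.

\bibitem{HO} M. Hayashi and T. Ozawa, Well-posedness for a generalized derivative nonlinear Schr\"odinger equation, J. Differential Equations 261 (2016), 5424--5445.

\bibitem{Hi} H. Hirayama, Well-posedness and scattering for nonlinear Schr\"odinger equations with a derivative nonlinearity at the scaling critical regularity, Funkcial. Ekvac. 58 (2015), 431--450.

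\bibitem{KPV91} C. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991), 33--69.

\bibitem{KPV93} C. Kenig, G. Ponce and L. Vega, Small solutions to nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993), 255--288.

\bibitem{KPV01} C. Kenig, G. Ponce and L. Vega, On the ill-posedness of some canonical dispersive equations, Duke Math. J. 106 (2001), 617--633.

\bibitem{KR} C. Kenig and A. Ruiz, A strong type $(2,2)$ estimate for a maximal operator associated to the Schr\"odinger equation, Trans. Amer. Math. Soc. 280 (1983), 239--246.

\bibitem{Me} Y. Meyer, Remarques sur un th\'eor\`eme de J.-M. Bony, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981), 1--20.

\bibitem{MOMT} K. Mio, T. Ogino, K. Minami and S. Takeda, Modified nonlinear Schr\"odinger equation for Alfv\'en waves propagating along the magnetic field in cold plasmas, J. Phys. Soc. Japan 41 (1976), 265--271.

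\bibitem{MR} L. Molinet and F. Ribaud, Well-posedness results for the generalized Benjamin--Ono equation with small initial data, J. Math. Pures Appl. 83 (2004), 277--311.

\bibitem{PT} B. Pineau and M. A. Taylor, Global well-posedness for the generalized derivative nonlinear Schr\"odinger equation, arXiv:2112.04648.

\bibitem{Po} D. Pornnopparath, Small data well-posedness for derivative nonlinear Schr\"odinger equations, J. Differential Equations 265 (2018), 3792--3840.

\bibitem{RV} K. Rogers and P. Villarroya, Global estimates for the Schr\"odinger maximal operator, Ann. Acad. Sci. Fenn. Math. 32 (2007), 425--435.

\bibitem{Sa} G. Santos, Existence and uniqueness of solution for a generalized nonlinear derivative Schr\"odinger equation, J. Differential Equations 259 (2015), 2030--2060.

\bibitem{Sh} M. Shan, Global asymptotic behavior of solutions to the generalized derivative nonlinear Schr\"odinger equation, arXiv:2504.11221.

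\bibitem{Ta} H. Takaoka, Well-posedness for the one-dimensional nonlinear Schr\"odinger equation with the derivative nonlinearity, Adv. Differential Equations 4 (1999), 561--580.

\bibitem{Ve} S. Vento, Well-posedness for the generalized Benjamin--Ono equations with arbitrary large initial data in the critical space, Int. Math. Res. Not. (2010), 297--319.

\end{thebibliography}

\end{document}
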